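\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Om}{\Omega}

\begin{document}

\title[The Ising fermion and an energy inequality]
{Conformal invariance of the FK-Ising fermion\\ from one energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Planar lattice models at criticality are expected to have conformally invariant
scaling limits. For the Ising model the basic rigorous result of this kind is a
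theorem of Smirnov \cite{Sm}. Consider the random cluster representation on a
lattice of mesh $\delta$, with boundary conditions that force an interface between
two boundary points. Let $F(z)$ be the probability that the interface visits $z$,
taken with a complex weight which records its winding. Then $F/\sqrt\delta$ converges
to $\sqrt{\Phi'}$, where $\Phi$ maps the domain conformally onto a strip. The boundary
may be arbitrarily rough, which is essential for the application to
$\mathrm{SLE}(16/3)$ in \cite{CDHKS}.

The proof in \cite{Sm} starts by showing that $F$ is discrete holomorphic, and that
$\IM\int F^2dz$ has a discrete version $H$ equal to $0$ on one boundary arc and to $1$ on
the other. Two analytic problems remain, and they take up most of the work. One has to
show that the functions $F/\sqrt\delta$ form a precompact family, and that the
boundary values of $H$ survive in the limit.

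We show that both problems are solved by the inequality
\begin{equation}\label{eq:energy}
\int_\Om \eta^2\,\bigl|F/\sqrt\delta\,\bigr|^4~\le~C\int_\Om|\nabla\eta|^2 ,
\end{equation}
which holds in every lattice domain, with an absolute constant, for functions $\eta$
vanishing on one of the two arcs. Its continuum counterpart is the Poincar\'e
inequality in a strip, and its proof is a summation by parts. For compactly supported
$\eta$ it bounds $F/\sqrt\delta$ in $L^4$, which gives precompactness. For $\eta$
reaching the other arc it bounds the Dirichlet integral of $H$ up to the boundary. That
integral is conformally invariant, so we can move $H$ to the strip, where the boundary
values are preserved by the Cauchy--Schwarz inequality.

Earlier proofs treat the two problems separately. In \cite{Sm} precompactness comes from
gradient estimates for the discrete Green's function. The boundary values come from the
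convergence of discrete harmonic measure, which rests on a discrete Beurling estimate,
and from the vanishing of the critical magnetization. Chelkak and Smirnov \cite{CS}
removed the last ingredient by modifying the Laplacian at the boundary, and proved
pointwise interior estimates using the discrete potential theory of \cite{CSdca}. The
shortest proofs we know are assembled from these tools, see the lecture notes
\cite{DCS,DC}. The extensions to massive models \cite{Pa} and to s-embeddings
\cite{Ch,Pa2} need more, in the latter case crossing estimates. The proof below uses no
Green's function, discrete harmonic measure, discrete Beurling estimate or a priori
information about the Ising model. Besides textbook analysis it needs only the
elementary interior estimate of Courant, Friedrichs and Lewy \cite{CFL}, which we reprove.

The observable, the rearrangement argument of Section~\ref{sec:fermi}, the function $H$
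and its subharmonicity are due to Smirnov \cite{Sm}. The boundary term in
Lemma~\ref{lem:local} is the one behind the boundary modification of \cite{CS}, see also
\cite{DHN}. The real antiperiodic variables in that lemma are standard, see \cite{Ch}.
The summation by parts is Caccioppoli's argument from the theory of elliptic equations.
What we have not found in the literature is the inequality (\ref{eq:energy}) and the
derivation of the theorem from it. All the facts we need about the observable are proved here.

Section~\ref{sec:results} contains the definitions and statements. In
Section~\ref{sec:discrete} we prove (\ref{eq:energy}) for solutions of the discrete
boundary value problem, and in Section~\ref{sec:fermi} we check that the observable is
such a solution. The limit is taken in Section~\ref{sec:limit}. The interior estimate
is left to Appendix~\ref{sec:dharm}.

\section{Statement of results}\label{sec:results}

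Color the vertices of $\delta\ZZ^2$ black and white, so that neighbors have different
colors. We call the edges of this lattice \emph{sides}. Every cell has a black and a white
diagonal. A \emph{lattice domain} is a bounded simply connected domain $\Om$ whose boundary,
traced counterclockwise, consists of a side $a$, a path of white diagonals (the
\emph{white arc}), a side $b$, and a path of black diagonals (the \emph{black arc}). The
boundary may touch itself, and is always understood in the sense of prime ends. Vertices
lying in the open set $\Om$ are called \emph{inner}.

The lattice cuts $\Om$ into \emph{tiles}. A tile is either a whole cell, called a
\emph{square}, or a \emph{triangle} with two sides as legs and with the hypotenuse on one of
the arcs. Our tiles and sides correspond to the vertices and edges of the medial lattice
in \cite{Sm}, and $\delta$ has the same meaning. For a side $e$ with black end $B$ and white
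end $W$ put
$$\tau(e):=\frac{B-W}{i\delta},\qquad \ell(e):=\tau(e)^{-1/2}\,\RR .$$
Thus $\tau(e)$ is the direction in which one crosses $e$ with $B$ on the left. For opposite
sides of a square these directions are opposite, so the lines $\ell$ are orthogonal.

A \emph{configuration} is a choice of one diagonal in every square. In triangles the
hypotenuse counts as chosen. Inside every tile draw a quarter circle of radius $\delta/2$
around each corner which is not on the chosen diagonal, and orient it so that it crosses
sides $e$ in the direction $\tau(e)$. These arcs form disjoint smooth loops and one curve
$\gamma$ from $a$ to $b$, the \emph{interface}. The probability of a configuration is
proportional to
$$\bigl(\sqrt2\,\bigr)^{\#\,\mathrm{loops}} .$$
This is the loop representation of the random cluster model with $q=2$ and
$p=\sqrt2/(1+\sqrt2)$, wired on the black arc and dual-wired on the white one.

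As in \cite{Sm} we assume that $\tau(b)=1$; otherwise one multiplies the function below by
$\tau(b)^{-1/2}$. If $\gamma$ crosses a side $e$, let $w(e)$ be its total turn, in radians,
on the way from $e$ to $b$. Smirnov's \emph{fermion} is defined on sides $e$ and tiles $z$ by
\begin{equation}\label{eq:fdef}
F(e):=\EE\bigl(\mathbf 1_{\{\gamma\text{ crosses }e\}}\,\exp(iw(e)/2)\bigr),\qquad
F(z):=\frac12\sum_{e\text{ a side of }z}F(e).
\end{equation}
We regard $F$ as a function on $\Om$ which is constant on every tile. The terms in the
next statement are explained in Definition~\ref{def:prehol}.

\begin{prop}[Smirnov]\label{prop:prehol}
The fermion is preholomorphic, solves the Riemann boundary value problem, and satisfies
$|F(b)|=1$.
\end{prop}

These three properties are all that we will use. They imply the main estimate.

\begin{prop}\label{prop:energy}
Let $F$ have the properties listed in Proposition~\ref{prop:prehol}. Let $\eta$ be a real
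function, smooth in $\Om$ and continuous up to the boundary, which vanishes on $a$, on $b$,
and on one of the two arcs. Then \eqref{eq:energy} holds with an absolute constant $C$.
\end{prop}

Now let $\Om\ne\CC$ be any simply connected domain with two distinct prime ends $a,b$. Let
$\Phi$ map it conformally onto the strip $S:=\{0<\IM z<2\}$, sending $a$ and $b$ to
$-\infty$ and $+\infty$.

\begin{thm}[Smirnov]\label{thm:main}
Let lattice domains $(\Om_j,a_j,b_j)$ of mesh $\delta_j\to0$ converge to $(\Om,a,b)$ in the
Carath\'eodory sense, and let $F_j$ be their fermions. Then, uniformly on compact subsets
of $\Om$,
$$\delta_j^{-1/2}F_j~\longrightarrow~\sqrt{\Phi'} .$$
\end{thm}

\begin{rem}\label{rem:sign}
The branch of the root is not specified in \cite{Sm}, and the statement has to be read as
$\pm\delta_j^{-1/2}F_j\to\sqrt{\Phi'}$ with a constant sign chosen for each $j$. Indeed,
attaching at $b_j$ a microscopic corridor of triangles which makes one full turn replaces
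$F_j$ by $-F_j$ without changing the limit domain.
\end{rem}

\begin{rem}\label{rem:cara}
Carath\'eodory convergence means the following. Fix $o\in\Om$. Let $\phi$ map the unit disk
conformally onto $\Om$, sending $0,1,\zeta$ to $o,a,b$. Let $\phi_j$ map it onto $\Om_j$,
sending $0,1,\zeta_j$ to $o$ and the midpoints of $a_j,b_j$. One requires that
$\phi_j\to\phi$ locally uniformly and $\zeta_j\to\zeta$.

This notion ignores details on the lattice scale. Since $\operatorname{dist}(o,\partial\Om_j)$
is bounded below, Wolff's length-area lemma \cite[\S2.2]{Po} shows that connected sets of
diameter $O(\delta_j)$ which reach $\partial\Om_j$ have $\phi_j$-preimages of uniformly small
diameter. In particular, \emph{the preimages of the sides $a_j$ and $b_j$ shrink to $1$ and
$\zeta$}. This is the only consequence used in the proof.

For the same reason it does not matter that \cite{Sm} draws the boundary slightly further
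inside than we do (we follow \cite{CS}). That polygon is obtained from $\Om_j$ by removing
sets of the kind just described. So its $\phi_j$-preimages tend to the disk and have
uniformly locally connected complements. Their normalized Riemann maps then tend to the
identity uniformly on the closed disk \cite[Corollary 2.4]{Po}, and the two polygons have
the same limit, marked points included.
\end{rem}

\section{Discrete analyticity and energy}\label{sec:discrete}

In this section the lattice domain $\Om$ is fixed. The letters $c,C$ denote positive
absolute constants, which may change from line to line.

\begin{defi}\label{def:prehol}
A function $F$ on sides is \emph{preholomorphic} if $F(e)\in\ell(e)$ for every $e$, and in
every square the two pairs of opposite sides have the same sum of values. It solves the
\emph{Riemann boundary value problem} if
\begin{equation}\label{eq:rbvp}
F(e)=\exp(i\theta/2)\,F(e')
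\end{equation}
for every triangle, where the arc in the triangle runs from $e$ to $e'$ and turns by
$\theta=\pm\pi/2$.
\end{defi}

Extend such a function to tiles as in (\ref{eq:fdef}). In a square $z$ we have
$F(z)=F(e)+F(e')$ for either pair of opposite sides, and the two terms are orthogonal.
Hence \emph{$F(e)$ is the orthogonal projection of $F(z)$ on $\ell(e)$}, which is the
definition used in \cite{Sm}. In a triangle $|F(z)|=\cos(\pi/8)\,|F(e)|$ for both legs $e$.

For the rest of the section $F$ has the properties listed in Proposition~\ref{prop:prehol}.

\begin{lem}\label{lem:H}
There is a function $H$ on vertices, equal to $0$ on the white arc and to $1$ on the black
arc, such that
\begin{equation}\label{eq:H}
H(B)-H(W)=|F(e)|^2
\end{equation}
for every side $e$ with black end $B$ and white end $W$. If $B,B'$ are the black corners of a
square $z$, then
\begin{equation}\label{eq:primitive}
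H(B')-H(B)=\frac1{2\delta}\,\IM\bigl(F(z)^2\,(B'-B)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Prescribe the increments (\ref{eq:H}) along sides, and zero increments along hypotenuses.
They add up to zero around a square by Pythagoras' theorem, and around a triangle by
(\ref{eq:rbvp}). Since $\Om$ is simply connected, they define a function, which is constant
on each arc. The two constants differ by $|F(b)|^2=1$. Finally, for a side $e$ of a square
$z$ the projection property gives $2|F(e)|^2=|F(z)|^2+\RE(F(z)^2\tau(e))$. Subtracting
these formulas for two sides with a common white end, we get (\ref{eq:primitive}).
\end{proof}

Cut every square along its black diagonal and extend $H$ affinely to the resulting triangles
and to the triangular tiles. The extension is continuous up to the boundary, equals $0$ and
$1$ on the two arcs, and by (\ref{eq:H}) satisfies
\begin{equation}\label{eq:grad}
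|\nabla H|\le C\,|F|^2/\delta .
\end{equation}

\begin{rem}\label{rem:dual}
Exchanging the colors exchanges $a$ with $b$, reverses all $\tau(e)$ and rotates all $\ell(e)$
by $\pi/2$. Since $|F(a)|=1$ by Lemma~\ref{lem:H}, the function $iF$ satisfies our assumptions
for the new coloring, and $H$ is replaced by $1-H$. So it is enough to work with black vertices.
\end{rem}

For a black vertex $B$ let $m(B)$ be the sum of $|F(e)|^2$ over the sides $e$ ending at $B$.
Write $B'\sim B$ if $B$ and $B'$ are the two black corners of a square. The next lemma says
that $H^2$ is subharmonic with a definite gain, even next to the white arc.

\begin{lem}\label{lem:local}
We have $0\le H\le1$. For every inner black vertex $B$,
\begin{equation}\label{eq:local}
\sum_{B'\sim B}\bigl(H(B')^2-H(B)^2\bigr)\ge c\,m(B)^2 ,
\end{equation}
and $|H(B')-H(B)|\le3\,m(B)$ whenever $B'\sim B$.
\end{lem}

\begin{figure}[ht]
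\centering
\unitlength=1mm
\begin{picture}(64,33)
\put(11,6){\line(1,0){38}}
\put(30,6){\line(0,1){19}}
\put(50,7){\line(0,1){19}}
\put(31,26){\line(1,0){19}}
{\thicklines\put(10.7,6.7){\line(1,1){18.6}}}
\put(30,6){\circle*{2}}\put(50,26){\circle*{2}}
\put(10,6){\circle{2}}\put(50,6){\circle{2}}\put(30,26){\circle{2}}
\put(28.5,1){$B$}\put(52,27){$B'$}
\put(39,2){$e_k$}\put(31,15){$e_{k+1}$}\put(51.5,15){$e'$}
\put(4,17){$H=0$}
\end{picture}
\caption{The two kinds of tiles at an inner black vertex.}\label{fig:local}
\end{figure}

\begin{proof}
Let $e_k$, $k\in\ZZ$, be the four sides at an inner black vertex $B$, listed periodically in
counterclockwise order. Since $\tau(e_{k+1})=i\tau(e_k)$, we can choose unit vectors
$\alpha_k\in\ell(e_k)$ with $\alpha_{k+1}=\exp(-i\pi/4)\,\alpha_k$. Write $F(e_k)=x_k\alpha_k$.
The numbers $x_k$ are real, $x_{k+4}=-x_k$, and $m(B)=x_1^2+\dots+x_4^2$. Put
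$$q_k:=x_k^2-2\sqrt2\,x_kx_{k+1}+x_{k+1}^2 .$$
Clearly $|q_k|\le3\,m(B)$. These quadratic forms have two further properties:
\begin{align}
\sum_{k=1}^4q_k&=(x_1-\sqrt2\,x_2+x_3)^2+(x_3-\sqrt2\,x_4-x_1)^2\ge0,\label{eq:q1}\\
\sum_{k=1}^4q_k^2&\ge c\,m(B)^2.\label{eq:q2}
\end{align}
The first is seen by expanding the squares. For the second, by homogeneity it is enough to
check that the $q_k$ have no common zero other than the origin. As $x_5=-x_1$, there is a $k$
with $x_kx_{k+1}\le0$. Then $q_k=0$ forces $x_k=x_{k+1}=0$, after which $q_{k-1}=q_{k+1}=0$
forces the other two variables to vanish.

Consider the tile between $e_k$ and $e_{k+1}$, see Figure~\ref{fig:local}. Suppose it is a
square, with second black corner $B'$. Its side $e'$ opposite to $e_{k+1}$ joins $B'$ to the
white end of $e_k$. The line $\ell(e')$ is spanned by the unit vector
$\alpha_{k-1}=\sqrt2\,\alpha_k-\alpha_{k+1}$, so the projection property gives
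$|F(e')|=|\sqrt2\,x_k-x_{k+1}|$. Therefore
\begin{equation}\label{eq:square}
H(B')-H(B)=(\sqrt2\,x_k-x_{k+1})^2-x_k^2=q_k ,
\end{equation}
which proves the last claim of the lemma. If the tile is a triangle, its hypotenuse lies on the
white arc, so $H(B)=x_k^2$. Moreover $x_{k+1}=x_k$ by (\ref{eq:rbvp}). Thus
\begin{equation}\label{eq:triangle}
q_k=-\kappa H(B),\qquad \kappa:=2\sqrt2-2\in(0,1).
\end{equation}

Suppose that $\max H>1$. By (\ref{eq:H}) the maximum is attained at a black vertex, which must
be inner. Take a rightmost such vertex $B$. By (\ref{eq:square}) and (\ref{eq:triangle}) all
$q_k$ are nonpositive, so by (\ref{eq:q1}) they vanish. Then all four tiles at $B$ are squares,
and the maximum is also attained further to the right, a contradiction. Hence $H\le1$, and
$H\ge0$ by Remark~\ref{rem:dual}.

Finally, for a square the number $q_k(2H(B)+q_k)$ equals $H(B')^2-H(B)^2$, while for a triangle
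it equals $-\kappa(2-\kappa)H(B)^2\le0$. So the left side of (\ref{eq:local}) is at least
$$2H(B)\sum_{k=1}^4q_k+\sum_{k=1}^4q_k^2~\ge~c\,m(B)^2 . \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
By Remark~\ref{rem:dual} we may assume that $\eta$ vanishes on the black arc. For a black
vertex $B$ let $T_B$ be the union of the tiles having $B$ as a corner. Let $\eta_B$ be the mean
of $\eta$ over $T_B$ if $B$ is inner, and put $\eta_B:=0$ otherwise. In the second case $\eta$
vanishes on a side or a hypotenuse bounding $T_B$. Up to translation and scaling the sets $T_B$
have finitely many shapes, and every tile belongs to at most two of them. Hence the Poincar\'e
inequality on each $T_B$ gives
\begin{equation}\label{eq:poincare}
R:=\sum_B\frac1{\delta^2}\int_{T_B}(\eta-\eta_B)^2~\le~C\int_\Om|\nabla\eta|^2 .
\end{equation}
Averaging $(\eta_B-\eta_{B'})^2\le2(\eta-\eta_B)^2+2(\eta-\eta_{B'})^2$ over the square with
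corners $B,B'$, we see that $\sum_{BB'}(\eta_B-\eta_{B'})^2\le2R$. Here and below
$\sum_{BB'}$ runs over all squares.

Put $M:=\sum_B\eta_B^2\,m(B)^2$. Multiply (\ref{eq:local}) by $\eta_B^2$, sum over inner $B$,
and group the terms by squares. Using the other two claims of Lemma~\ref{lem:local} and then
the Cauchy--Schwarz inequality, we get
\begin{align*}
cM&\le\sum_{BB'}\bigl(\eta_B^2-\eta_{B'}^2\bigr)\bigl(H(B')^2-H(B)^2\bigr)\\
&\le6\sum_{BB'}|\eta_B-\eta_{B'}|\,\bigl(|\eta_B|\,m(B)+|\eta_{B'}|\,m(B')\bigr)
~\le~C\sqrt{RM}.
\end{align*}
Thus $M\le CR$. On every tile $|F|^2$ is at most the sum of $m(B)$ over its black corners, and
$m(B)\le C$ because $|F(e)|\le1$ by (\ref{eq:H}). Consequently
$$\frac1{\delta^2}\int_\Om\eta^2|F|^4~\le~C\sum_B\frac{m(B)^2}{\delta^2}\int_{T_B}\eta^2
~\le~C(M+R)~\le~CR,$$
and (\ref{eq:poincare}) finishes the proof.
\end{proof}

\section{The fermion is preholomorphic}\label{sec:fermi}

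\begin{proof}[Proof of Proposition~\ref{prop:prehol}]
If $\gamma$ crosses $e$, then $\tau(e)\exp(iw(e))=\tau(b)=1$, so the weight $\exp(iw(e)/2)$ lies
on $\ell(e)$. Clearly $F(b)=1$. The interface crosses either both legs of a triangle or neither,
which gives (\ref{eq:rbvp}).

Now fix a square. Curves enter it through one pair of opposite sides and leave it through the
other. Pair up the configurations which differ only in this square. We show that every pair
contributes equally to the sum of $F$ over the entrances and to the sum over the exits.

If the interface avoids the square in one configuration, it does so in both, and nothing is
contributed. Otherwise, in one configuration $\omega$ it passes through the square once, say
from $e_1$ to $e_2$, and the second arc, from $e_3$ to $e_4$, belongs to a loop. Both arcs turn
by the same angle $\theta=\pm\pi/2$. In the other configuration $\omega'$ the interface goes
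from $e_1$ to $e_4$, follows the former loop to $e_3$, and leaves through $e_2$. Its two arcs in
the square turn by $-\theta$. A simple loop turns by $\pm2\pi$ in total, so the part from $e_4$
to $e_3$ turns by $\pm2\pi-\theta$.

Let $\mu:=\exp(i\theta/2)$, and let $X$ be the contribution of $\omega$ to $F(e_2)$. Going
backwards along $\gamma(\omega')$ through $e_2,e_3,e_4,e_1$, the weight is multiplied in turn by
$\bar\mu$, $-\bar\mu$ and $\bar\mu$. Since $\mu^4=-1$ and $\omega'$ has one loop less than
$\omega$, the contributions are
$$\begin{array}{c|cc|cc}
 & e_1 & e_3 & e_2 & e_4\\ \hline
\omega & \mu X & 0 & X & 0\\[2pt]
\omega' & \mu X/\sqrt2 & \bar\mu X/\sqrt2 & X/\sqrt2 & \mu^2X/\sqrt2
\end{array}$$
As $\mu+\bar\mu=\sqrt2$, both halves of the table add up to $(1+\mu)X$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

We now prove Theorem~\ref{thm:main}. Put $f_j:=\delta_j^{-1/2}F_j$, and let $H_j$ be the
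piecewise affine function associated with $F_j$. It suffices to show that every subsequence has
a further subsequence along which $f_j$ converges locally uniformly to one of the two branches of
$\sqrt{\Phi'}$.

\subsection*{Compactness}
A compact subset of $\Om$ lies in $\Om_j$ for all large $j$. So Proposition~\ref{prop:energy},
applied to smooth functions $\eta$ compactly supported in $\Om$, shows that the $f_j$ are bounded
in $L^4$, and hence in $L^2$, on compact sets. By Lemma~\ref{lem:cfl} a subsequence converges
locally uniformly to a holomorphic function $f$. By Lemma~\ref{lem:local} and (\ref{eq:grad}) we
may also assume that $H_j$ converges locally uniformly to a function $h$ with $0\le h\le1$.
Summing (\ref{eq:primitive}) along paths of black diagonals and passing to the limit, we find that
\begin{equation}\label{eq:h}
h=\frac12\,\IM\int f^2\,dz+\mathrm{const}.
\end{equation}
In particular $h$ is harmonic.

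\subsection*{Boundary values}
Let $\Phi_j$ map $\Om_j$ conformally onto $S$, sending the midpoints of $a_j$ and $b_j$ to
$-\infty$ and $+\infty$. The white arc goes into the lower boundary line and the black arc into
the upper one. By Remark~\ref{rem:cara} we can normalize these maps so that
$\Phi_j^{-1}\to\Phi^{-1}$ locally uniformly in $S$, and the images of the sides $a_j,b_j$ leave
every bounded set. Put
$$g_j:=H_j\circ\Phi_j^{-1},\qquad g:=h\circ\Phi^{-1}.$$
Then $g_j\to g$ in $S$. Each $g_j$ is locally Lipschitz in $S$ and, since $\Om_j$ is a polygon,
continuous in $\overline S$.

Fix $L>0$ and let $Q:=[-L,L]\times[0,1]$. Choose a smooth compactly supported function $\chi$
on $\CC$ which equals $1$ on $Q$ and vanishes on the line $\IM z=2$. For large $j$ the function
$\eta:=\chi\circ\Phi_j$ vanishes on $a_j$, $b_j$ and the black arc, while $g_j=0$ on $[-L,L]$.
We use the conformal invariance of the Dirichlet integral twice, with (\ref{eq:grad}) and
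Proposition~\ref{prop:energy} in between:
$$\int_Q|\nabla g_j|^2\le\int_{\Om_j}\eta^2|\nabla H_j|^2\le C\int_{\Om_j}|\nabla\eta|^2
=C\int_S|\nabla\chi|^2=:C_L .$$
For $0<y<1$ the Cauchy--Schwarz inequality on vertical segments now gives
$$\int_{-L}^Lg_j(x+iy)^2\,dx~\le~y\int_Q|\nabla g_j|^2~\le~C_L\,y .$$
This bound passes to the limit $g$. The same argument for the other arc gives the same bound for
$1-g(x+i(2-y))$.

By Fatou's theorem, the bounded harmonic function $g$ has vertical limits almost everywhere on
$\partial S$ and is their Poisson integral. We have just shown that these limits are $0$ on the
lower line and $1$ on the upper one. Hence $g(z)=\frac12\IM z$, that is, $h=\frac12\IM\Phi$.
Comparing with (\ref{eq:h}) we obtain $f^2=\Phi'$. Since $f$ is holomorphic, it is a branch of
$\sqrt{\Phi'}$, and Theorem~\ref{thm:main} is proved. \qed

\appendix
\section{Interior estimate for discrete holomorphic functions}\label{sec:dharm}

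The following fact is classical. The estimate for harmonic functions in its proof is that of
\cite{CFL}.

\begin{lem}\label{lem:cfl}
Let $f_j$ be preholomorphic functions on lattice domains of mesh $\delta_j\to0$. Suppose that
every compact subset of an open set $U$ lies in these domains for large $j$, and that the $f_j$
are bounded in $L^2$ on each such subset. Then a subsequence converges locally uniformly in $U$ to
a holomorphic function.
\end{lem}

\begin{proof}
We drop the index $j$ and identify squares with their centers. Put $p:=(1+i)\delta/2$. The four
squares around a vertex $V$ are $z_k=V+i^kp$. Let $e_k$ be the common side of $z_{k-1}$ and $z_k$.
The difference $d_k:=f(z_k)-f(z_{k-1})$ is orthogonal to $\ell(e_k)$, which means that
$\bar d_k=-\tau(e_k)\,d_k=-i^k\tau(e_0)\,d_k$. Conjugating $\sum d_k=0$ we get $\sum i^kd_k=0$,
or equivalently $\sum i^kf(z_k)=0$. With the notation $D_vf(z):=f(z+v)-f(z-v)$ this is the
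discrete Cauchy--Riemann equation
\begin{equation}\label{eq:cr}
D_{ip}f=i\,D_pf .
\end{equation}
It implies $(D_p^2+D_{ip}^2)f=0$. So $f$ is discrete harmonic on each of the two square grids with
steps $2p,\,2ip$ into which the centers split.

For a harmonic function $u$ on such a grid, the unnormalized discrete Laplacian of $|u|^2$ at $z$
equals $\sum_{z'}|u(z')-u(z)|^2$, where $z'$ runs over the four neighbors of $z$. Multiply by a
fixed smooth cutoff function $\chi\ge0$, sum over $z$, and move the Laplacian onto $\chi$, where it
is $O(\delta^2)$. We find that local $L^2$ bounds for $u$ imply local $L^2$ bounds for its
difference quotients. These are again harmonic, so by induction the difference quotients of $f$ of
every order are locally bounded in $L^2$.

For any grid function $u$, a value of $\chi u$ is the sum of its mixed second differences over a
quadrant. It is therefore bounded in terms of the local $L^2$ norms of $u$ and of its difference
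quotients of order at most two. Hence $f$ and its first difference quotients are locally bounded on
each of the two grids, uniformly in $j$.

To compare the grids, note that $f(z)-f(z+\delta)$ and $f(z)-f(z-\delta)$ are orthogonal to the
lines of two opposite sides of $z$, and so to each other. Thus
$$|f(z)-f(z+\delta)|\le|f(z+\delta)-f(z-\delta)|=O(\delta),$$
because $z\pm\delta$ lie on the same grid. The Arzel\`a--Ascoli theorem now gives a subsequence
converging locally uniformly to a continuous function. Summing (\ref{eq:cr}) by parts against a
test function shows that the limit satisfies the Cauchy--Riemann equation in the sense of
distributions, so it is holomorphic.
\end{proof}

\end{document}
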